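\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{{}^{\lambda}\mathcal{V}}
\newcommand{\OF}{\mathcal{O}_F^{\times}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
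\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\title[Boundary weights of genus 2 Hilbert-Siegel varieties]{A short computation of the weights of the boundary motive of genus 2 Hilbert-Siegel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Cavicchi describes the weights of the boundary motive of a genus 2 Hilbert-Siegel variety, attached to a totally real field $F$, with coefficients in an irreducible representation. We give a short proof of a corrected and sharp form of this theorem. The correction is necessary: for every $F\neq\Q$, two of its four cases admit counterexamples, which come from Hilbert cusp forms of non-parallel weight. We obtain the original statement for every coefficient system for which it is true, we remove its parity hypothesis, and we recover the intersection motive for all regular coefficients. The argument rests on one localization sequence and one Euler characteristic.
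\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background: motives for interior cohomology}
Let $F$ be a totally real field of degree $d$, and let $S_K$ be a genus 2 Hilbert-Siegel variety of neat level attached to $F$. An irreducible representation $V_\lambda$ of the underlying group is given, up to a twist, by two vectors of integers $k_1,k_2$, indexed by the real places $\sigma$ of $F$, with $k_{1,\sigma}\geq k_{2,\sigma}\geq0$. It is \emph{regular} if all these inequalities are strict. Since Scholl's work on modular curves \cite{Sch90}, one looks for Chow motives which realize to the interior cohomology of such coefficient systems.

\begin{introthm}[Theorem \ref{thm:motive}]
Suppose that $k_2\neq0$ and $k_1\neq k_2$ as vectors. Then the interior cohomology of $S_K$ with coefficients in $V_\lambda$ is the realization of a Chow motive over $\Q$, on which each element of the Hecke algebra acts.
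\end{introthm}

For regular $\lambda$ this is \cite[Thm.~1]{Cav19}, and for $d=1$ it is due to Wildeshaus \cite{Wil19b}.

\subsection*{The weights of the boundary motive}
By Wildeshaus' theory, the motive of Theorem 1 exists as soon as the \emph{boundary motive} $M=i^*j_*\cV$, which lives on the boundary of the Baily-Borel compactification, avoids weights $0$ and $1$. The main result of \cite{Cav19}, Theorem 2.2 there, describes in four cases an interval of weights avoided by $M$, together with some weights which appear.

That statement cannot be proved as it stands, because \emph{its first two cases are false for every $d\geq2$} (Remark \ref{rmk:counter}). We prove instead Theorem \ref{thm:main}, which gives the exact interval of avoidance for every $\lambda$ and every neat level. It implies the last two cases of Cavicchi's theorem, without the parity hypothesis made in the fourth, and it determines the $\lambda$ for which the first two hold (Corollary \ref{cor:compare}). For the middle weights, the answer is the following.

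\begin{introthm}[Corollary \ref{cor:01}]
The weights $0$ and $1$ appear in $M$ if $k_2=0$ or $k_1=k_2$. Otherwise, $M$ avoids them.
\end{introthm}

The condition in \cite[Thm.~2]{Cav19} requires in addition, in the second case, that the vector $k_1=k_2$ be constant. The missing classes come from the cuspidal cohomology of the Levi component of the Siegel parabolic. We know of no earlier correction. The corresponding global object, the Eisenstein cohomology of $\Sp_4$ over $F$, is studied in \cite{GG13}; we do not use it.

\subsection*{Comparison with earlier proofs}
The framework is that of \cite{Wil19b} and \cite{Cav19}: Wildeshaus' criterion, the theorems of Pink and Kostant, and the vanishing of the cohomology of Hilbert modular groups below the middle degree. Using duality to discard half of the degrees is an idea of Wildeshaus, and so is the comparison of a dimension with a number of cusps \cite[Prop.~2.9]{Wil19b}. The use of units and of the double degeneration for general $d$ is taken from \cite{Cav19}; for $\GL_2$, the argument with units is in Harder's work \cite{Har87}. No result proved in \cite{Cav19} is assumed. The simplifications are the following.
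\begin{itemize}
\item All the non-vanishing needed at the Siegel strata follows from the formula $\chi(X,U)=\chi(X)\dim U$ for a local system $U$. This replaces Shimizu's dimension formula, the Hirzebruch-Riemann-Roch theorem on a toroidal compactification, and the distinction between even and odd $d$. It is also what removes the parity hypothesis.
\item One condition, triviality on central units, selects the relevant summands along both types of strata. The second d\'evissage of \cite{Cav19}, through the determinant, disappears, as does the analysis of the Siegel strata range of degrees by range of degrees.
\item We apply the localization sequence to the realization of $M$ itself, instead of computing the restrictions of the intersection complex to the strata. The same sequence then gives the weights which are avoided and those which appear, including those which are not adjacent to the interval of avoidance.
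\end{itemize}

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} introduces the objects and states the general theorems that we use. Section \ref{sec:deg} begins with the main theorem and its corollaries, and continues with the proof. Section \ref{sec:motive} deduces Theorem 1.

\subsection*{Notations}
We write $I_F$ for the set of real embeddings of $F$ and $L\subset\mathbb{R}$ for its Galois closure. For $t\in F^\times$ and $e\in\Z^{I_F}$, we put $t^e=\prod_\sigma\sigma(t)^{e_\sigma}$. A constant vector is identified with its value. Functors between categories of sheaves are derived; $R^n$ denotes ordinary cohomology sheaves and $\cH^n$ perverse ones. The weights of a mixed perverse $\ell$-adic sheaf are those of its simple constituents. We use the formalism of weights of \cite[\S5]{BBD82}, carried over to $\Q$-schemes in \cite{Hub97}. References to \cite{Cav19} follow the numbering of the arXiv version.

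\section{Hilbert-Siegel varieties, their boundary and the canonical construction}\label{sec:prelim}

\subsection{The varieties and their coefficient systems}
Let $G\subset\Res_{F|\Q}\GSp_{4}$ be the subgroup where the multiplier $\nu$ lies in $\mathbb{G}_{m,\Q}$, and let $K\subset G(\mathbb{A}_f)$ be a neat compact open subgroup. The Hilbert-Siegel variety $S_K$ is smooth of dimension $3d$ over $\Q$. The components of $S_K(\C)$ have the form $\Gamma\backslash\mathfrak{h}_2^d$, where $\mathfrak{h}_g$ is the Siegel upper half space of genus $g$ and $\Gamma\subset\Sp_4(F)$ is a neat arithmetic group.

A character of the diagonal torus of $G_L$ is written $(x,y,c)$, with $x,y\in\Z^{I_F}$ and $c\in\Z$, if it maps $\diag(t_1,t_2,t_1^{-1},t_2^{-1})$ to $t_1^xt_2^y$ and a scalar $s\in\mathbb{G}_m$ to $s^c$. Fix a dominant character $\lambda=(k_1,k_2,c)$, so that $k_{1,\sigma}\geq k_{2,\sigma}\geq0$, and let $V_\lambda$ be the corresponding irreducible representation of $G_L$. We call $\lambda$ \emph{parallel} if both $k_1$ and $k_2$ are constant.

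The canonical construction $\mu$ attaches to $V_\lambda$ a lisse $\ell$-adic sheaf $\mu(V_\lambda)$ on $S_K$, pure of weight $-c$. By \cite[Thm.~8.6]{Anc15} (see \cite[Thm.~5.1]{Wil19a}), $\mu(V_\lambda)[c]$ is the realization of a Chow motive $\cV$ over $S_K$, a direct factor of a Tate twist of the motive of a power of the universal abelian scheme.

\emph{From now on, we add $c$ to the weights of all sheaves obtained from $V_\lambda$}, so that $\mu(V_\lambda)$ has weight $0$. Weights of motives are left unchanged.

\subsection{The Baily-Borel compactification}\label{ss:BB}
Let $j:S_K\hookrightarrow S_K^*$ be the Baily-Borel compactification and $i:\partial S_K^*\hookrightarrow S_K^*$ its boundary. The latter is the disjoint union of a finite closed subscheme $Z_0$ (the Siegel strata) and of a smooth open subscheme $Z_1$ of dimension $d$ (the Klingen strata). We write $i_0,i_1$ for their immersions into $\partial S_K^*$. Each stratum is the quotient of a Shimura variety $Y$ by a finite group. For a Klingen stratum, $Y$ is a Hilbert-Blumenthal variety, and the quotient map extends to a finite morphism $f:Y^*\to\partial S_K^*$ which sends the cusps to $Z_0$. See \cite[7.6, 12.3]{Pin90} and \cite[Lemma 8.2]{Wil17}.

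We shall consider strata of three types. Each comes with the unipotent radical $W_m$ of a parabolic subgroup, a neat subgroup $\Gamma_m$ of its Levi quotient, and a weight cocharacter (see \cite[4.25]{Pin90} and \cite[\S3]{Pin92}). Put
\[
z_0(t)=\diag(t,t,t^{-1},t^{-1}),\qquad z_1(t)=\diag(t,1,t^{-1},1),\qquad z_2(t)=\diag(1,t,1,t^{-1}).
\]
The data are then as follows.
\[
\begin{array}{c|l|l|l}
m&\text{stratum}&\Gamma_m&\text{weight cocharacter}\\ \hline
0&\text{Siegel}&\text{arithmetic in }\GL_2(F)&s\mapsto s\,z_0(s)\\
1&\text{Klingen}&\text{of finite index in }z_1(\OF)&s\mapsto s\,z_1(s)\\
2&\text{cusp of }Y^*&\text{of finite index in }z_2(\OF)&s\mapsto s\,z_0(s)
\end{array}
\]
Here $\GL_2(F)$ is embedded by $A\mapsto\diag(A,{}^tA^{-1})$, so that its center is $z_0(F^\times)$. A point $z\in Z_0(\C)$ in the boundary of $\Gamma\backslash\mathfrak{h}_2^d$ is the $\Gamma$-orbit of a Lagrangian plane $\Pi\subset F^4$. At this point, $\Gamma_0$ is the image in $\GL(\Pi)$ of the stabilizer of $\Pi$ in $\Gamma$. We put
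\[
h=|\Gamma_0\backslash\mathbb{P}^1(F)|.
\]

\begin{lemma}\label{lem:branches}
The closure of $Z_1(\C)$ has $h$ analytic branches at $z$.
\end{lemma}

\begin{proof}
The components of $Z_1(\C)$ in the boundary of $\Gamma\backslash\mathfrak{h}_2^d$ correspond to the $\Gamma$-orbits of lines $D\subset F^4$. The component of $D$ is the quotient of $\mathfrak{h}_1^d$ by the stabilizer $\Gamma_D$. The normalization of its closure is its Baily-Borel compactification, whose cusps are the $\Gamma_D$-orbits of Lagrangian planes containing $D$. Branches at points of $Z_0(\C)$ therefore correspond to $\Gamma$-orbits of isotropic flags, and branches at $z$ to $\Gamma_0$-orbits of lines in $\Pi$.
\end{proof}

\subsection{A criterion for the weight avoidance}
We use the motivic weight structure on constructible Beilinson motives \cite{Heb11}, which is bounded. A motive $M$ \emph{avoids weights} $w,\dots,w'$ if there is an exact triangle $M'\to M\to M''\to M'[1]$ with $M'$ of weights $<w$ and $M''$ of weights $>w'$. The condition is empty if $w>w'$. A weight \emph{appears} in $M$ if $M$ does not avoid it. Put
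\[
M=i^*j_*\cV,\qquad N=i^*j_*\mu(V_\lambda),\qquad IC=j_{!*}\bigl(\mu(V_\lambda)[3d]\bigr)[-3d].
\]

\begin{theorem}[{Wildeshaus \cite[Cor.~4.6(b)]{Wil19a}}]\label{thm:wil}
Let $\beta\geq1$. The motive $M$ avoids weights $-\beta+1,\dots,\beta$ if and only if $\cH^n(i_m^*i^*IC)$ has weights $\leq n-\beta$ for all $n$ and for $m=0,1$.
\end{theorem}

The cited result applies to any Chow motive whose realization is concentrated in one perverse degree and is self-dual up to twist and shift, provided that its boundary motive is of abelian type with respect to the stratification. Here, self-duality comes from $V_\lambda^\vee\simeq V_\lambda\otimes\nu^{-c}$. The last hypothesis is a general property of Kuga families, obtained from their toroidal compactifications: see \cite[Sect.~8]{Wil17} and \cite[proof of Thm.~2.2]{Wil19b}.

We restate the criterion in terms of $N$ alone. Let $\wt(N)$ be the set of integers $w$ such that, for some $n$, the perverse sheaf $\cH^nN$ has a constituent of weight $n+w$.

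\begin{corollary}\label{cor:crit}\leavevmode
\begin{enumerate}
\item If $w\in\wt(N)$, then the weights $w$ and $1-w$ appear in $M$.
\item Let $\beta\geq1$. If $\cH^nN$ has weights $\leq n-\beta$ for all $n<3d$, then $M$ avoids weights $-\beta+1,\dots,\beta$.
\item If $\cH^nN=0$ for all $n<3d$, then $M=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The realization commutes with the six operations \cite[Sect.~7.2]{CD16}. It maps $M$ to $N[c]$, the shift being compensated by our convention on weights, and it maps Chow motives to pure complexes. Hence it preserves upper and lower bounds on weights. If $M$ avoids $w$, the long exact sequence of perverse cohomology and \cite[5.4.1]{BBD82} thus give $w\notin\wt(N)$. Moreover, as $i^!j_!\simeq i^*j_*[-1]$, the Verdier dual of $N$ is $N(3d-c)[6d-1]$. So weight $u$ occurs in $\cH^nN$ if and only if weight $6d-u$ occurs in $\cH^{6d-1-n}N$. Therefore $\wt(N)$ is stable under $w\mapsto1-w$.

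(2) The complex $i^*IC$ is the perverse truncation of $N$ in degrees $<3d$ \cite[1.4.23]{BBD82}. It has weights $\leq-\beta$ by hypothesis, and so does $i_m^*i^*IC$ \cite[5.1.14, 5.4.1]{BBD82}. Apply Theorem \ref{thm:wil}.

(3) By (2), for each $\beta\geq1$ there is a triangle $M'\to M\to M''\to M'[1]$ with $M'$ of weights $\leq-\beta$ and $M''$ of weights $>\beta$. Since $M$ has bounded weights, the first two arrows vanish for large $\beta$, by orthogonality. Hence $M=0$.
\end{proof}

\subsection{The theorems of Pink and Kostant}

\begin{theorem}[{Pink \cite[4.2.1, 5.3.1, 5.6.2]{Pin92}; cf.\ \cite[Thms.~2.6, 2.9]{BW04}}]\label{thm:pink}
Consider a stratum of type $m$ of $S_K^*$ or of $Y^*$, and a representation $V$ of the group underlying $S_K$ or $Y$, respectively. The restriction to this stratum of the direct image of $\mu(V)$ is the direct sum of its shifted cohomology sheaves. These are direct sums of pure lisse sheaves. On the Shimura variety covering the stratum, the one of degree $n$ is
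\[
\bigoplus_{p+q=n}\mu\bigl(H^p(\Gamma_m,H^q(W_m,V))\bigr).
\]
A summand on which the weight cocharacter acts by $s^{-w}$ is pure of usual weight $w$.
\end{theorem}

For $m=0,1$, Kostant's theorem \cite[Thm.~5.14]{Kos61} gives a decomposition
\[
H^q(W_m,V_\lambda)=\bigoplus_{a\in\{0,1,2,3\}^{I_F},\ |a|=q}U_{m,a},\qquad |a|=\sum_\sigma a_\sigma,
\]
into irreducible representations of the Levi quotient. The highest weight $(x,y,c)$ of $U_{m,a}$ is computed place by place: $(x_\sigma+2,y_\sigma+1)$ is the transform of $(k_{1,\sigma}+2,k_{2,\sigma}+1)$ by the signed permutation of length $a_\sigma$ which makes it dominant for the Levi quotient. Omitting $\sigma$, we get the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc|c}
&\multicolumn{3}{c|}{m=0}&m=1\\
a&(x,y)&e=x+y&r=x-y&(x,y)=(e,r)\\ \hline
0&(k_1,\,k_2)&k_1+k_2&k_1-k_2&(k_1,\,k_2)\\
1&(k_1,\,-k_2-2)&k_1-k_2-2&k_1+k_2+2&(k_2-1,\,k_1+1)\\
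2&(k_2-1,\,-k_1-3)&k_2-k_1-4&k_1+k_2+2&(-k_2-3,\,k_1+1)\\
3&(-k_2-3,\,-k_1-3)&-k_1-k_2-6&k_1-k_2&(-k_1-4,\,k_2)
\end{array}
\end{equation}
The table defines two vectors $e,r\in\Z^{I_F}$. The element $z_m(t)$ acts on $U_{m,a}$ by the scalar $t^e$, and the derived group $\prod_\sigma\SL_2$ acts through $\bigotimes_\sigma\Sym^{r_\sigma}$. In particular, the weight cocharacter acts by $s^{c+\sum e_\sigma}$. With our convention, the sheaves coming from $U_{m,a}$ thus have weight $-\sum_\sigma e_\sigma$.

Call $U_{m,a}$ \emph{balanced} if $e$ is constant; its weight is then $-de$. Call it \emph{low} if all $a_\sigma\leq1$, and \emph{high} if all $a_\sigma\geq2$.

\begin{lemma}\label{lem:balanced}\leavevmode
\begin{enumerate}
\item A balanced summand is low or high.
\item If $e$ and $r$ are both constant for some summand, then $\lambda$ is parallel.
\item If $\lambda$ is parallel, then $U_{m,a}$ is balanced if and only if $a$ is constant.
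\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_\sigma\geq-2$ in the first two rows and $e_\sigma\leq-3$ in the last two, whence (1). The numbers $e_\sigma,r_\sigma$ determine the set $\{|x_\sigma+2|,|y_\sigma+1|\}=\{k_{1,\sigma}+2,k_{2,\sigma}+1\}$, whence (2). Finally, $e_\sigma$ decreases strictly down the table, whence (3).
\end{proof}

\subsection{Groups of units}

\begin{lemma}\label{lem:units}
Let $\Lambda\subset\OF$ be a neat subgroup of finite index, embedded centrally in a group $\Delta$. Let $U$ be a representation of $\Delta$ over $L$ on which $t\in\Lambda$ acts by $t^e$. If $e$ is not constant, then $H^*(\Delta,U)=0$. If $e$ is constant, then $\Lambda$ acts trivially and $H^p(\Lambda,U)\simeq U^{\oplus\binom{d-1}{p}}$.
\end{lemma}

\begin{proof}
By neatness, $\Lambda$ is torsion-free and its elements have norm $1$. By Dirichlet's theorem, $\Lambda\simeq\Z^{d-1}$, and the vectors $(\log|\sigma(t)|)_\sigma$, $t\in\Lambda$, span the hyperplane of sum zero. So the character $t\mapsto t^e$ is trivial exactly when $e$ is constant. A central element acts as the identity on group cohomology. If it also acts by a scalar $\neq1$, the cohomology vanishes.
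\end{proof}

We shall twice combine this with Kostant's theorem for $\prod_\sigma\SL_2$. Let $W$ be the upper unipotent subgroup and $U=\bigotimes_\sigma\Sym^{r_\sigma}$. Then $H^q(W,U)$ is a sum of lines, indexed by the subsets $I\subset I_F$ with $q$ elements. On the line of $I$, the element $\diag(t,t^{-1})$ acts with exponent $r_\sigma\geq0$ at $\sigma\notin I$ and with exponent $-r_\sigma-2<0$ at $\sigma\in I$. Consequently,
\begin{equation}\label{eq:sl2}
\text{the exponent is constant if and only if $r$ is constant and $q\in\{0,d\}$.}
\end{equation}

\section{The degeneration at the boundary}\label{sec:deg}

\subsection{Statement of the main result}

\begin{definition}\label{def:B}
Let $J\subset I_F$ and $e\in\Z$. We call $(J,e)$ a \emph{Siegel pair} if
\[
e=k_{1,\sigma}+k_{2,\sigma}\quad(\sigma\notin J),\qquad e=k_{1,\sigma}-k_{2,\sigma}-2\quad(\sigma\in J),
\]
and a \emph{Klingen pair} if
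\[
e=k_{1,\sigma}\quad(\sigma\notin J),\qquad e=k_{2,\sigma}-1\quad(\sigma\in J).
\]
Put $B=B_0\cup B_1$, where
\[
B_0=\{de+|J|+d:(J,e)\text{ a Siegel pair}\},\qquad B_1=\{de+|J|:(J,e)\text{ a Klingen pair}\}.
\]
\end{definition}

By \eqref{eq:table}, these pairs index the low balanced summands, $a$ being the characteristic function of $J$. In each of the two types, $e$ is one of two distinct numbers at every place. So $e$ determines $J$, and there is at most one pair of each type unless $\lambda$ is parallel. If $\lambda$ is parallel, the pairs have $J=\varnothing$ or $J=I_F$, and in this order they give
\begin{equation}\label{eq:Bpar}
B_0=\{d(k_1+k_2+1),\ d(k_1-k_2)\},\qquad B_1=\{dk_1,\ dk_2\}.
\end{equation}
In all cases the elements of $B_0$ and $B_1$ are non-negative, being respectively equal to
\begin{equation}\label{eq:sums}
\sum_{\sigma\notin J}(k_{1,\sigma}+k_{2,\sigma}+1)+\sum_{\sigma\in J}(k_{1,\sigma}-k_{2,\sigma})\qquad\text{and}\qquad\sum_{\sigma\notin J}k_{1,\sigma}+\sum_{\sigma\in J}k_{2,\sigma}.
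\end{equation}

\begin{theorem}\label{thm:main}
Let $\lambda$ be dominant, let $K$ be neat, and let $M=i^*j_*\cV$.
\begin{enumerate}
\item If $B$ is empty, then $M=0$.
\item If $B$ is non-empty and $\beta=\min B$, then $M$ avoids weights $-\beta+1,\dots,\beta$.
\item For every $b\in B$, the weights $-b$ and $b+1$ appear in $M$, except possibly when $\lambda$ is parallel and $b=d(k_1+k_2+1)$. In particular, by \eqref{eq:Bpar}, they appear for $b=\beta$.
\end{enumerate}
\end{theorem}

The proof ends in Subsection \ref{ss:proof}. We first draw the consequences.

\begin{corollary}\label{cor:01}
The weights $0$ and $1$ appear in $M$ if $k_2=0$ or $k_1=k_2$. Otherwise, $M$ avoids them.
\end{corollary}

\begin{proof}
By \eqref{eq:sums}, $0\in B_0$ implies $k_1=k_2$, and $0\in B_1$ implies $k_2=0$. The converses follow from the pairs $(I_F,-2)$ and $(I_F,-1)$, respectively.
\end{proof}

In the terminology of \cite{Cav19}, $\lambda$ is \emph{Kostant parallel} if it has a Klingen pair, and of \emph{corank} $0$ if $k_2$ is not constant. The four cases below are those of \cite[Thm.~2.2]{Cav19}, in the same order. There, the vanishing in (1) and the avoidance in (2) are asserted with no condition on $B_0$, and the last pair of weights in (4) is asserted to appear when $k_1\equiv k_2\pmod 2$.

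\begin{corollary}\label{cor:compare}\leavevmode
\begin{enumerate}
\item Suppose that there is no Klingen pair. Then $M=0$ if and only if $B_0$ is empty.
\item Suppose that $k_2$ is not constant and that $(J,e)$ is a Klingen pair. Put $b=de+|J|$. Then $-b$ and $b+1$ appear in $M$. The weights $-b+1,\dots,b$ are avoided if and only if $B_0$ has no element smaller than $b$.
\item Suppose that $k_2$ is constant and $k_1$ is not. Then $M$ avoids weights $-dk_2+1,\dots,dk_2$, and the weights $-dk_2$ and $dk_2+1$ appear.
\item Suppose that $\lambda$ is parallel, and put $\kappa=\min(k_1-k_2,k_2)$. Then $M$ avoids weights $-d\kappa+1,\dots,d\kappa$. The weights $-dk_2$ and $dk_2+1$ appear, and so do $-d(k_1-k_2)$ and $d(k_1-k_2)+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), (2) and (3), $\lambda$ is not parallel, and $B_1$ equals $\varnothing$, $\{b\}$ and $\{dk_2\}$, respectively. This gives (1) and (2). In (3), the vector $k_1-k_2$ is not constant, so a Siegel pair has $J\neq I_F$ and hence $e\geq k_2$. Thus $\min B=dk_2$. Part (4) follows from \eqref{eq:Bpar}.
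\end{proof}

\begin{remark}\label{rmk:counter}
Let $d\geq2$. The conditions on $B_0$ cannot be dropped, as the following values of $(k_{1,\sigma},k_{2,\sigma})$ show.
\[
\begin{array}{c|c|c|c|l|l}
\text{at one place}&\text{elsewhere}&B_1&B_0&\text{asserted in \cite{Cav19}}&\text{by Theorem \ref{thm:main}}\\ \hline
(0,0)&(2,2)&\varnothing&\{0\}&M=0&0,\ 1\text{ appear}\\
(0,0)&(1,1)&\{d-1\}&\{0\}&0,\ 1\text{ are avoided}&0,\ 1\text{ appear}\\
(2,1)&(5,4)&\varnothing&\{d\}&M=0&-d,\ d+1\text{ appear}
\end{array}
\]
The discrepancy originates in \cite[Lemma 2.2.2.6]{Cav19} and the formula preceding it. There, the action of $\det\Gamma_0$ is computed from the factor $\det^y$ of $\Sym^r\otimes\det^y$ alone, so that a scalar matrix $t$ is taken to act by $t^{2y}$. It acts in fact by $t^{r+2y}$. In the first example, with $d=2$, the relevant summand is
\[
(\Sym^2\otimes\det\nolimits^{-2})\boxtimes(\Sym^6\otimes\det\nolimits^{-4})\subset H^2(W_0,V_\lambda).
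\]
A scalar unit $t$ acts on it by $N_{F|\Q}(t)^{-2}=1$, although $y=(-2,-4)$ is not constant.
\end{remark}

\subsection{The degeneration along the Siegel strata}
Fix $z\in Z_0(\C)$, with $\Gamma_0$ and $h$ as in Subsection \ref{ss:BB}. Apply Theorem \ref{thm:pink}, and then Lemma \ref{lem:units} to the subgroup $\Lambda$ of scalar matrices in $\Gamma_0$. This gives
\begin{equation}\label{eq:siegel}
(R^nN)_z=\bigoplus_{U_{0,a}\text{ balanced}}\mu\bigl(H^{n-|a|}(\Gamma_0,U_{0,a})\bigr)_z,
\end{equation}
where each summand is pure of weight $-de$.

\begin{proposition}\label{prop:siegel}
Let $U=U_{0,a}$ be balanced, with $r\neq0$. Then $H^p(\Gamma_0,U)=0$ for $p<d$, and $H^d(\Gamma_0,U)\neq0$. If $r$ is constant and $r\geq2$, then $\dim H^d(\Gamma_0,U)>h$.
\end{proposition}

\begin{proof}
The group $\Lambda$ acts trivially on $U$, and $\bar\Gamma=\Gamma_0/\Lambda$ is a neat arithmetic subgroup of $\PGL_2(F)$. So $U$ defines a local system on the $2d$-dimensional manifold $X=\bar\Gamma\backslash\mathfrak{h}_1^d$. The Hilbert modular variety $X'$ of $\Gamma_0\cap\SL_2(F)$ is a finite covering of $X$. Since $r\neq0$, we have $H^p(X',U)=0$ for $p<d$. This is \cite[Thm.~1.1(i)]{MSYZ15} for $d\geq2$, and follows from Zariski density for $d=1$. As $U$ is self-dual on $X'$, Poincar\'e duality and the transfer give
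\begin{equation}\label{eq:vanish}
H^p(X,U)=0\quad(p<d),\qquad H^p_c(X,U)=0\quad(p>d).
\end{equation}
The Hochschild-Serre spectral sequence has terms $H^p(X,U)\otimes H^q(\Lambda,L)$, so $H^p(\Gamma_0,U)=H^p(X,U)$ for $p\leq d$. It remains to compute the dimension in degree $d$. By the Gauss-Bonnet formula \cite{Har71}, the integer $v=(-1)^d\chi(X)$ is a positive multiple of the volume of $X$. As $X$ has the homotopy type of a finite complex,
\begin{equation}\label{eq:euler}
\sum_{p\geq0}(-1)^p\dim H^{d+p}(X,U)=v\dim U>0.
\end{equation}

By \eqref{eq:vanish}, for $p\geq1$ we have $H^{d+p}(X,U)=H^{d+p}(\partial X,U)$, where $\partial X$ is the Borel-Serre boundary. It has $h$ components, which are classifying spaces of the stabilizers of the cusps in $\bar\Gamma$. After conjugation, such a stabilizer is an extension of an arithmetic subgroup $\Lambda'\simeq\Z^{d-1}$ of the diagonal torus by a lattice in the upper unipotent group $W$. By van Est's theorem, its cohomology is the abutment of a spectral sequence with terms $H^p(\Lambda',H^q(W,U))$. By Lemma \ref{lem:units} and \eqref{eq:sl2}, these vanish unless $r$ is constant and $q\in\{0,d\}$.

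If $r$ is not constant, \eqref{eq:euler} therefore reads $\dim H^d(X,U)=v\dim U$, and we are done.

If $r$ is constant, so are $x$ and $y$. A diagonal matrix then acts on the lines $H^0(W,U)$ and $H^d(W,U)$ through powers of the norms of its entries. By neatness, $\Lambda'$ acts trivially on them. Hence $\dim H^{d+p}(X,U)=h\binom{d-1}{p}$ for $p\geq1$. For $d\geq2$, \eqref{eq:euler} now gives
\[
\dim H^d(X,U)=v\dim U+h>h.
\]

For $d=1$, it gives $\dim H^1(X,U)=(r+1)v$, where $v=2g-2+h\geq1$ and $g$ is the genus of $X$. If $r\geq2$, then $(r+1)v\geq v+2\geq h$, and equality throughout forces $g=0$ and $h=3$. In that case, $\Gamma_0$ would be generated by two elements $\gamma,\gamma'$ such that $\gamma$, $\gamma'$ and $\gamma\gamma'$ are parabolic, hence unipotent by neatness. In a basis where $\gamma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, the equality $\tr(\gamma\gamma')=\tr(\gamma')$ says that $\gamma'$ is upper triangular. This contradicts the Zariski density of $\Gamma_0$ in $\SL_2$.
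\end{proof}

\subsection{The degeneration along the Klingen strata}
Put $\cL^k=R^ki_1^*N$. By Theorem \ref{thm:pink}, $i_1^*N\simeq\bigoplus_k\cL^k[-k]$. By Lemma \ref{lem:units}, on each of the Hilbert-Blumenthal varieties $Y$ we have
\begin{equation}\label{eq:klingen}
f^*\cL^k=\bigoplus_{U_{1,a}\text{ balanced}}\mu(U_{1,a})^{\oplus\binom{d-1}{k-|a|}}.
\end{equation}
Thus a balanced summand contributes exactly in the degrees $|a|\leq k<|a|+d$, with weight $-de$.

\subsection{The double degeneration}
For $0\leq p<d$, consider the sheaf $E^{k,p}=i_0^*R^pi_{1*}\cL^k$ on $Z_0$.

\begin{proposition}\label{prop:double}
If $\lambda$ is not parallel, all the $E^{k,p}$ are zero. If $\lambda$ is parallel, then $E^{k,p}$ is pure of weight
\[
-d(k_1+k_2)\quad\text{for }0\leq k<2d,\qquad 2d-d(k_1-k_2)\quad\text{for }2d\leq k<3d,
\]
and the stalk of $E^{2d,0}$ at $z$ has dimension at most $h$.
\end{proposition}

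\begin{proof}
On each Klingen stratum, $\cL^k$ is a direct factor of $f_*f^*\cL^k$, and $f:Y^*\to\partial S_K^*$ is finite. For the vanishing and the weights, it is therefore enough to study $R^pj'_*\mu(U)$ at the cusps, where $j':Y\hookrightarrow Y^*$ and $U=U_{1,a}$ occurs in \eqref{eq:klingen}.

Since $p<d$, Theorem \ref{thm:pink}, Lemma \ref{lem:units} and \eqref{eq:sl2} show that this sheaf is $\mu(H^p(\Gamma_2,U^{W_2}))$, and that it vanishes unless $r$ is constant. If $r$ is constant, Lemma \ref{lem:balanced} shows that $\lambda$ is parallel and that $a$ is constant, so $a=\lfloor k/d\rfloor$. The space $U^{W_2}$ is the highest weight line, on which $s\,z_0(s)$ acts by $s^{c+d(x+y)}$. The weight is thus $-d(x+y)$. By \eqref{eq:table}, $x+y$ equals $k_1+k_2$ for $a=0,1$, and $k_1-k_2-2$ for $a=2$.

Finally, the stalk of $E^{2d,0}$ at $z$ is the sum, over the $h$ branches of Lemma \ref{lem:branches}, of the invariants of $\cL^{2d}$ under local monodromy. We have $f^*\cL^{2d}=\mu(U_{1,2})$, so each of these spaces embeds in the stalk of $R^0j'_*\mu(U_{1,2})$ at a cusp, which is a line.
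\end{proof}

\subsection{Weight avoidance and proof of the main theorem}\label{ss:proof}
Put $E^n=\bigoplus_{0\leq p<d}E^{n-p,p}$. We regard sheaves on $Z_0$ as perverse sheaves on $\partial S_K^*$.

\begin{lemma}\label{lem:loc}
With $P^n=\cH^n(i_{1!}i_1^*N)$, there are exact sequences of perverse sheaves
\begin{gather}
0\longrightarrow E^{n-1}\longrightarrow P^n\longrightarrow i_{1!*}(\cL^{n-d}[d])\longrightarrow0,\label{eq:P}\\
P^n\longrightarrow\cH^nN\longrightarrow R^ni_0^*N\longrightarrow E^n.\label{eq:loc}
\end{gather}
\end{lemma}

\begin{proof}
As $Z_1$ is smooth and $Z_0$ is finite, $i_{1!*}(\cL^k[d])=(\tau_{<d}\,i_{1*}\cL^k)[d]$, where $\tau$ is the ordinary truncation \cite[2.1.11]{BBD82}. Consider the triangle
\[
i_{1!}\cL^k\longrightarrow\tau_{<d}\,i_{1*}\cL^k\longrightarrow i_{0*}\tau_{<d}\,i_0^*i_{1*}\cL^k\longrightarrow i_{1!}\cL^k[1].
\]
Its second term lies in perverse degree $d$, and its third term has cohomology $E^{k,p}$ in the degrees $p<d$. Shifting by $-k$, summing over $k$ and taking perverse cohomology, we get \eqref{eq:P}.

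The localization triangle $i_{1!}i_1^*N\to N\to i_{0*}i_0^*N$ gives \eqref{eq:loc} with $P^{n+1}$ as last term. An intermediate extension has no non-zero subobject supported on $Z_0$. By \eqref{eq:P}, the last arrow therefore lands in $E^n\subset P^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Parts (1) and (2).} If $k_1=k_2$, then $0\in B$ and there is nothing to prove. Assume $k_1\neq k_2$, and let $n<3d$. By Corollary \ref{cor:crit}, it suffices to show that each constituent of $\cH^nN$ has weight $\leq n-b$ for some $b\in B$. (If $B$ is empty, this says that $\cH^nN=0$.) By Lemma \ref{lem:loc}, such a constituent comes from one of three sheaves.

\begin{itemize}
\item \emph{The sheaf $i_{1!*}(\cL^{n-d}[d])$.} Since $n-d<2d$, high summands do not contribute to \eqref{eq:klingen}. A low one, given by a Klingen pair $(J,e)$, contributes only if $n-d\geq|J|$. Intermediate extension preserves purity \cite[5.4.3]{BBD82}, so the resulting weight is $d-de\leq n-(de+|J|)$.

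\item \emph{The sheaf $R^ni_0^*N$.} Since $k_1\neq k_2$, the table \eqref{eq:table} shows that $r\neq0$ for every $U_{0,a}$. By Proposition \ref{prop:siegel}, a summand contributes to \eqref{eq:siegel} only if $n\geq|a|+d$. Then $|a|<2d$, so it is low, given by a Siegel pair $(J,e)$. Its weight is $-de\leq n-(de+|J|+d)$.

\item \emph{The sheaf $E^{n-1}$.} By Proposition \ref{prop:double}, $\lambda$ is then parallel, and each summand $E^{k,p}$ has weight at most $k-d(k_1-k_2)<n-d(k_1-k_2)$. By \eqref{eq:Bpar}, $d(k_1-k_2)\in B$.
\end{itemize}

\emph{Part (3).} By Corollary \ref{cor:crit}(1), we have to show that $-b\in\wt(N)$. Let $(J,e)$ be a pair giving $b$, let $U$ be the corresponding summand, and put $n=|J|+d$.

Suppose that $(J,e)$ is a Klingen pair. The restriction of $\cH^nN$ to the open subscheme $Z_1$ is $\cL^{|J|}[d]$. By \eqref{eq:klingen}, it has a constituent of weight $d-de=n-b$.

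Suppose that $(J,e)$ is a Siegel pair, so that $-de=n-b$. By \eqref{eq:siegel}, the part of weight $-de$ of $(R^nN)_z$ has dimension at least $\dim H^d(\Gamma_0,U)$. In view of \eqref{eq:loc}, it is enough to show that the part of weight $-de$ of $E^n_z$ has smaller dimension.

If $\lambda$ is not parallel, then $E^n=0$. The vector $r$ is not constant by Lemma \ref{lem:balanced}(2), so $H^d(\Gamma_0,U)\neq0$ by Proposition \ref{prop:siegel}.

If $\lambda$ is parallel, the case $J=\varnothing$ is the one excluded in the statement. So $J=I_F$, $n=2d$, $-de=2d-d(k_1-k_2)$ and $r=k_1+k_2+2\geq2$. By Proposition \ref{prop:double}, the part of weight $-de$ of $E^{2d}_z$ is $E^{2d,0}_z$, of dimension at most $h$. By Proposition \ref{prop:siegel}, $\dim H^d(\Gamma_0,U)>h$.
\end{proof}

\section{The intersection motive}\label{sec:motive}

Let $\pi:S_K^*\to\operatorname{Spec}\Q$ be the structural morphism.

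\begin{theorem}\label{thm:motive}
Suppose that $k_2\neq0$ and $k_1\neq k_2$. Then the intersection motive $\pi_*j_{!*}\cV$ is defined, as a Chow motive over $\Q$ with coefficients in $L$, and every element of the Hecke algebra $\mathfrak{H}(K,G(\mathbb{A}_f))$ acts naturally on it. Its Hodge and $\ell$-adic realizations are, up to the shift $[c]$, the interior cohomology of $S_K$ with coefficients in $V_\lambda$. If $\lambda$ is regular, the hypothesis holds and this cohomology is concentrated in degree $3d$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:01}, $M$ avoids weights $0$ and $1$. Under this condition, Wildeshaus defines the Chow motive $\pi_*j_{!*}\cV$ \cite[Def.~3.7]{Wil19a}. He shows that every endomorphism of $\pi_*j_*\cV$ induces one of it \cite[Thm.~3.5]{Wil19a}, and that it realizes to interior cohomology \cite[Rmk.~3.13]{Wil19a}. Elements of the Hecke algebra act on $\pi_*j_*\cV$ by \cite[pp.~591--592]{Wil17}. For regular $\lambda$, cohomology vanishes in degrees $<3d$ \cite[Cor.~5.6]{LS04}. Dually, cohomology with compact supports vanishes in degrees $>3d$, whence the last assertion.
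\end{proof}

\end{document}
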